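\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Coker{\operatorname{Coker}}
\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\hdeg{\operatorname{hdeg}}
\def\e{\mathrm{e}}
\def\g{\mathrm{g}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\fkg}{\mathfrak{g}}
\newcommand{\fkt}{\mathfrak{t}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
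\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ol}{\overline}

\begin{document}

\setlength{\baselineskip}{14pt}
\title{The reduction numbers and the sectional genera:\\ counterexamples to Rossi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}
\thanks{2020 {\em Mathematics Subject Classification:} 13A30, 13D40, 13H10, 13H15.}
\maketitle

\section{Introduction}

The aim of this paper is to disprove Rossi's conjecture, which bounds reduction numbers in Cohen-Macaulay local rings in terms of Hilbert coefficients.

We need some notation to formulate the problem. Let $A$ be a Noetherian local ring with maximal ideal $\m$, infinite residue class field, and $d=\dim A>0$. The Hilbert coefficients $\e_I^i(A)$ of an $\m$-primary ideal $I$ are the integers determined by
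$$\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^i\e_I^i(A)\binom{n+d-i}{d-i}\qquad(n\gg0).$$
The following two invariants will be compared.

\begin{defn}
The {\em sectional genus} of $A$ with respect to $I$ is
$$\g_s(I;A)=\ell_A(A/I)-\e_I^0(A)+\e_I^1(A).$$
The {\em reduction number} of $I$ with respect to a minimal reduction $Q$ is
$$\rmr_Q(I)=\min\{r\ge0\mid I^{r+1}=QI^r\}.$$
\end{defn}

A central problem in the subject is to decide how far the first few Hilbert coefficients govern the structure of the Rees algebra. For parameter ideals $Q$, Goto and Ozeki \cite{GO1,GO2} studied it by means of the homological degree $\hdeg_Q(A)$ and the homological torsions $\rmT_Q^i(A)$. When $A$ is complete and unmixed with $d\ge3$, they proved that $\e_Q^2(A)=\rmT_Q^2(A)$ if and only if $\g_s(Q;A)=\hdeg_Q(A)-\e_Q^0(A)-\rmT_Q^1(A)$, and that $Q$ is then generated by a $d$-sequence (\cite[Theorem 1.4]{GO2}). For general $\m$-primary ideals, the sectional genus has been expected to control the Rees algebra in the following way (see \cite[Conjecture 1.1]{K}).

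\begin{conj}[Rossi's conjecture]\label{conj}
If $A$ is Cohen-Macaulay, then
$$\rmr_Q(I)\le\g_s(I;A)+1$$
for every $\m$-primary ideal $I$ and every minimal reduction $Q$ of $I$.
\end{conj}

Rossi \cite[Corollary 1.5]{R} proved this for $d\le2$. It also holds when the associated graded ring of $I$ has depth at least $d-2$ (\cite[Theorem 4.3]{RV}); see \cite{MS} and \cite[Section 1]{K} for other cases. Ghezzi, Goto, Hong, and Vasconcelos \cite[Section 4]{GGHV} asked about higher dimensions, and proposed to treat general rings by adding a term which measures the Cohen-Macaulay deficiency. Very recently Kumashiro \cite[Theorems 1.2 and 3.4]{K} proved the conjecture in equal characteristic zero, and also for rings with a coefficient field of characteristic greater than $\g_s(I;A)$.

Our main result shows that the conjecture is nevertheless false. It fails in every mixed characteristic, already for the maximal ideal, and by an arbitrarily large amount.

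\begin{thm}\label{main}
Let $k$ be an infinite field of characteristic $p>0$ and let $d\ge8$. Then there are positive integers $\lambda$ and $\beta$ with the following property. For each $n\gg0$ there exist a complete Cohen-Macaulay local ring $(A,\m)$ of dimension $d$ and characteristic zero with $A/\m=k$, and a minimal reduction $Q$ of $\m$, such that
$$\g_s(\m;A)\le\lambda n+\beta\qquad\text{and}\qquad\rmr_Q(\m)\ge(\lambda+1)n-1.$$
\end{thm}

In a Cohen-Macaulay ring the numbers $\hdeg_Q(A)-\e_Q^0(A)$, $\rmT_Q^i(A)$, and $\e_Q^i(A)$ $(i\ge1)$ all vanish. Hence no correction term built from them can save the inequality.

\begin{cor}
Let $d\ge8$ and let $p$ be a prime number. There is no inequality
$$\rmr_Q(I)\le\g_s(I;A)+\varepsilon(A,Q)$$
valid for all $d$-dimensional local rings of residue characteristic $p$ in which $\varepsilon(A,Q)$ is bounded on Cohen-Macaulay rings.
\end{cor}

Theorem \ref{main} concerns one particular reduction $Q$, and we make no claim about the minimum of $\rmr_Q(\m)$ over all $Q$. Our method does not decide Conjecture \ref{conj} for rings containing a field of small characteristic, nor in mixed characteristic for $3\le d\le7$.

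The number $\g_s(I;A)$ is the multiplicity of the Sally module of $I$ (\cite[Corollary 3.3]{V}). Kumashiro uses a coefficient field to produce endomorphisms of this module, and then applies the Cayley-Hamilton theorem. Our examples exploit the absence of a coefficient field through the polynomial
$$\frac1p\left\{(s_1t_1+s_2t_2+s_3t_3)^p-s_1^pt_1^p-s_2^pt_2^p-s_3^pt_3^p\right\}.$$
This polynomial is not new. It underlies Koblitz's example of an ideal without divided powers (\cite[Example 3.2.4]{BO}) and the examples of non-liftable rings in \cite{L,Z}.

The paper is arranged as follows. Section 2 gives estimates for $\g_s(\m;A)$ and $\rmr_Q(\m)$ in terms of an affine chart of a blowup. In Section 3 we use the above polynomial to construct nilpotent operators whose monic equations have larger degree than the Cayley-Hamilton theorem would suggest (Theorem \ref{systems}). In Section 4 we turn these operators into Cohen-Macaulay rings (Theorem \ref{rings}) and deduce Theorem \ref{main}.

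From now on $k$, $p$, and $d\ge8$ are fixed, and $V$ is a complete discrete valuation ring of characteristic zero with maximal ideal $pV$ and residue class field $k$. A bar denotes reduction modulo $p$. Matrices act on column vectors, which we sometimes write as rows.

\section{Preliminaries}

This section contains the lemma by which we shall estimate both invariants. Let $P=V[[X_0,X_1,\ldots,X_{d-2}]]$, a regular local ring of dimension $d$, and let $\n$ be its maximal ideal. We put
$$T_i=X_i/p,\qquad\calO=P[T_0,\ldots,T_{d-2}]\subseteq P[1/p],\qquad\fkM=(p,T_0,\ldots,T_{d-2})\calO.$$
Then $\ol\calO=k[T_0,\ldots,T_{d-2}]$ is a polynomial ring, and $U=\calO_{p\calO}$ is the discrete valuation ring of the $\n$-adic order of $P$. In particular $p^jU\cap P=\n^j$ for all $j\ge0$. For a submodule $L$ of a vector space over the quotient field of $P$, we write $\calO L$ and $UL$ for its spans over $\calO$ and $U$.

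Assertion (2) below is a form of the multiplicity formula for Sally modules quoted above.

\begin{lem}\label{chart}
Let $A$ be a commutative $P$-algebra which is free with basis $1,a_1,\ldots,a_h$. Let $B$ be an $\calO$-subalgebra of $A[1/p]$ which is finitely generated as an $\calO$-module and contains every $a_i/p$. Then the following hold.
\begin{itemize}
\item[(1)] $A$ is a complete Cohen-Macaulay local ring of dimension $d$ with maximal ideal $\m=\n+\sum_iPa_i$ and residue class field $k$, and $Q=\n A$ is a minimal reduction of $\m$.
\item[(2)] $\g_s(\m;A)\le\ell_U(UB/p^{-1}U\m)$.
\item[(3)] Let $z\in p^{-1}\m$ and let $\fkc$ be an ideal of $B$ such that $a_i/p\in\calO z+p\calO[z]+\fkc$ for all $i$. Let $l>0$, and assume that every $g\in\calO[Z]$ with $g(z)\in\fkc$ belongs to $(\fkM,Z^l)$. Then $\rmr_Q(\m)\ge l-1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Since $a_i/p$ is integral over $U$, the $j$-th coefficient of the characteristic polynomial of $a_i$ on $A$ lies in $p^jU\cap P=\n^j$. Hence $a_i$ is integral over $Q$, and in particular nilpotent modulo $Q$. The assertions follow, because $A$ is finite and free over $P$ and $Q$ is generated by $d$ elements.

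(2) The graded module $S=\bigoplus_{j\ge0}\m^j/Q^j$ is finitely generated over $\mathcal R=\bigoplus_{j\ge0}\n^j$ and is killed by a power of $\n$. We have $\ell_A(A/Q^{j+1})=(h+1)\binom{j+d}{d}$. Hence $\e_\m^0(A)=h+1$, and $\e_\m^1(A)$ is the coefficient of $j^{d-1}/(d-1)!$ in the Hilbert polynomial of $S$. As $\mathcal R/\n\mathcal R$ is a polynomial ring in $d$ variables, this coefficient is the length of the homogeneous localization of $S$ at $\n\mathcal R$. That localization is the $U$-module $U[p^{-1}\m]/UA$. Since $\ell_U(p^{-1}U\m/UA)=h$, we get
$$\g_s(\m;A)=\e_\m^1(A)-h=\ell_U(U[p^{-1}\m]/p^{-1}U\m),$$
and $U[p^{-1}\m]\subseteq UB$.

(3) Let $r=\rmr_Q(\m)$. We divide the relation $(pz)^{r+1}\in\n\m^r$ by $p^{r+1}$ and obtain
$$z^{r+1}\in\sum_{j=0}^r\calO z^j+p\calO[z]+\fkc.$$
Thus $g(z)\in\fkc$ for some $g\in\calO[Z]$ in which the coefficient of $Z^{r+1}$ is $1$ modulo $p$. Therefore $r+1\ge l$.
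\end{proof}

\section{Lower bounds for the degrees of monic equations}

Our task in this section is to construct the matrices from which the examples are made. Let $R=V[T_1,\ldots,T_6]\subseteq\calO$, and let $\fkt=(T_1,\ldots,T_6)$ in $\ol R=k[T_1,\ldots,T_6]$.

\begin{defn}
A {\em system of size $b$} is a triple $(\theta,G,\Psi)$ of matrices over $R$ such that $\Psi$ is a strictly lower triangular $b\times b$ matrix and
$$G\theta=p\Psi.$$
Its {\em rank} is the rank of $\ol\theta$. We set
$$\Gamma=\sum_{j\ge0}\Psi^j(\Ker\ol\theta+\Im\ol G)\subseteq\ol R^{\,b}\qquad\text{and}\qquad N=\ol R^{\,b}/\Gamma,$$
and regard $N$ as an $\ol R[W]$-module on which $W$ acts by $\Psi$. The system is {\em full} if the annihilator in $\ol R[W]$ of the class of the first basis vector $\be_1$ is contained in $(\fkt,W^b)$.

A {\em linear factorization} of the system is a pair of factorizations $\theta=\theta_1\theta_2$ and $G=G_2G_1$ over $R$ such that the entries of $\theta_1$ and $G_1$ have degree at most one and $G_1\theta_1\equiv0$ modulo $p$.
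\end{defn}

For a full system, no monic polynomial of degree less than $b$ kills $N$. On the other hand, $N$ is a quotient of the torsionfree module $\Im\ol\theta$. If the action of $W$ lifted to $\Im\ol\theta$, the Cayley-Hamilton theorem would force the size to be at most the rank. The next theorem shows that the size can be much larger.

\begin{thm}\label{systems}
For every $q\ge1$ there is a full system of size $4q$ and rank $3q$ which has a linear factorization.
\end{thm}

The proof has three parts: the case $q=1$, an induction on $q$, and the factorization. For the first part we rename $T_1,\ldots,T_6$ as $s_1,s_2,s_3,t_1,t_2,t_3$ and put
$$\kappa=\sum_{i=1}^3s_it_i,\qquad\delta=\frac1p\Big(\kappa^p-\sum_{i=1}^3s_i^pt_i^p\Big)\in R.$$
The following is the computation behind Koblitz's example (compare \cite{L,Z}).

\begin{lem}\label{koblitz}
In $\ol R$ we have $\kappa\delta\notin(\kappa^2,s_1^p,s_2^p,s_3^p,t_1^p,t_2^p,t_3^p)$.
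\end{lem}

\begin{proof}
Grade $\ol R$ by $\mathbb Z^3$ so that $\deg s_i=-\deg t_i$ is the $i$-th unit vector, and put $u_i=s_it_i$. The degree zero part of the quotient by the ideal in question is
$$k[u_1,u_2,u_3]/(u_1^p,u_2^p,u_3^p,\kappa^2)=k[u_1,u_2,\kappa]/(u_1^p,u_2^p,\kappa^2).$$
There $\kappa\delta$ equals $\kappa$ times the reduction of $-\{u_1^p+u_2^p+(-u_1-u_2)^p\}/p$. The monomial $\kappa u_1^{p-1}u_2$ occurs with coefficient $\pm1$.
\end{proof}

\begin{prop}\label{basic}
The matrices
$$\theta_0=\begin{pmatrix}\kappa^{p-1}&-t_1^p&-t_2^p&-t_3^p\\-s_1^p&\kappa&0&0\\-s_2^p&0&\kappa&0\\-s_3^p&0&0&\kappa\end{pmatrix},\qquad
G_0=\begin{pmatrix}0&0&0&0\\\kappa&t_1^p&t_2^p&t_3^p\\0&p&0&0\\0&0&p&0\end{pmatrix},$$
$$\Psi_0=\begin{pmatrix}0&0&0&0\\\delta&0&0&0\\-s_1^p&\kappa&0&0\\-s_2^p&0&\kappa&0\end{pmatrix}$$
form a full system of size $4$ and rank $3$.
\end{prop}

\begin{proof}
Direct multiplication gives $G_0\theta_0=p\Psi_0$. We now work over $\ol R$. The matrix $\ol\theta_0$ has a minor $\kappa^3$ and kills $v=(\kappa,s_1^p,s_2^p,s_3^p)$, whose entries have no common factor. So its rank is $3$ and its kernel is $\ol Rv$. Let $\fkg=(\kappa,t_1^p,t_2^p,t_3^p)$. Then $\Im\ol G_0=\fkg\be_2$ and $\Psi_0v=\kappa\delta\be_2$, whence
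$$\Gamma=\ol Rv+\fkg\be_2+\kappa\fkg\be_3+\kappa^2\fkg\be_4.$$
Moreover
$$\Psi_0\be_1=(0,\delta,-s_1^p,-s_2^p),\quad\Psi_0^2\be_1=(0,0,\kappa\delta,-\kappa s_1^p),\quad\Psi_0^3\be_1=(0,0,0,\kappa^2\delta).$$
Assume $\sum_jf_j\Psi_0^j\be_1\in\Gamma$ with $f_j\in\ol R$. The first, third, and fourth coordinates show that, for some $g\in\ol R$,
\begin{gather*}
f_0=g\kappa,\qquad-f_1s_1^p+f_2\kappa\delta-gs_2^p\in\kappa\fkg,\\
-f_1s_2^p-f_2\kappa s_1^p+f_3\kappa^2\delta-gs_3^p\in\kappa^2\fkg.
\end{gather*}
The prime element $\kappa$ does not divide $s_1^ps_3^p-s_2^{2p}$. Reading the last two relations modulo $\kappa$, we therefore find $f_1,g\in(\kappa)$. In particular $f_0,f_1\in\fkt$. Division of the last relation by $\kappa$ now yields
$$f_3\kappa\delta-f_2s_1^p\in(s_2^p,s_3^p)+\kappa\fkg.$$
Setting all variables except $s_1$ equal to zero, we get $f_2\in\fkt$. The same relation shows that $f_3\kappa\delta$ lies in the ideal of Lemma \ref{koblitz}. Since that ideal and $\kappa\delta$ are homogeneous for the standard grading, $f_3\in\fkt$.
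\end{proof}

\begin{prop}\label{series}
If there is a full system of size $b$ and rank $\rho$, then there is one of size $b+4$ and rank $\rho+3$.
\end{prop}

\begin{proof}
Let $N_0$ be the module of the system in Proposition \ref{basic}. By the Artin-Rees lemma we can choose $a\ge1$ and then $l\ge1$ so that
$$\ol R[W]\be_1\cap\fkt^aN_0\subseteq\fkt\ol R[W]\be_1\quad\text{in }N_0,\qquad\Im\ol\theta_0\cap\fkt^l\ol R^{\,4}\subseteq\fkt^a\Im\ol\theta_0.$$
Put $N_1=N_0/\fkt^aN_0$. By the first inclusion,
\begin{equation}\label{robust}
\text{the annihilator of }\be_1\in N_1\text{ is contained in }(\fkt,W^4).
\end{equation}
Let $\zeta$ be the row $(T_1^l,T_2^l,T_3^l,T_4^l)$. It has no nonzero homogeneous syzygy with entries of degree less than $l$, so $\zeta u\in\fkt^{2l}$ implies $u\in\fkt^l\ol R^{\,4}$. By the second inclusion, for $g\in\ol R^{\,4}$,
\begin{equation}\label{detect}
\zeta\theta_0g\in\fkt^{2l}\ \Longrightarrow\ g\in\Ker\ol\theta_0+\fkt^a\ol R^{\,4}\ \Longrightarrow\ g=0\text{ in }N_1.
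\end{equation}

Substitute $T_i^{2l}$ for $T_i$ $(1\le i\le6)$ in the given system, and call the result $(\theta',G',\Psi')$. The substitution is a flat endomorphism of $\ol R$. Hence the rank is still $\rho$, and the annihilator of $\be_1'\in N'=\ol R^{\,b}/\Gamma'$ is contained in $(\fkt^{2l},W^b)$. The matrices
$$\theta=\begin{pmatrix}\theta_0&0\\0&\theta'\end{pmatrix},\qquad G=\begin{pmatrix}G_0&0\\p\,\be_1'\zeta&G'\end{pmatrix},\qquad\Psi=\begin{pmatrix}\Psi_0&0\\\be_1'\zeta\theta_0&\Psi'\end{pmatrix}$$
form a system of size $b+4$ and rank $\rho+3$.

To see that it is full, let $\sum_jf_jW^j$ kill $\be_1\in N$. Since $\ol\theta$ and $\ol G$ are block diagonal, there are $h_j\in f_j\be_1+\Ker\ol\theta_0+\Im\ol G_0$, almost all zero, with $\sum_j\Psi^j(h_j,0)\in0\oplus\Gamma'$. Put $g_j=\sum_{i>j}\Psi_0^{i-j-1}h_i$ for $j\ge-1$. Then
$$\sum_{j\ge0}\Psi^j(h_j,0)=\Big(g_{-1},\ \sum_{j\ge0}(\zeta\theta_0g_j)\,\Psi'^j\be_1'\Big).$$
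So $g_{-1}=0$ and $\zeta\theta_0g_j\in\fkt^{2l}$ for $0\le j<b$. By \eqref{detect}, $g_j=0$ in $N_1$ for $-1\le j<b$. Consequently, in $N_1$,
$$f_j\be_1=g_{j-1}-\Psi_0g_j=0\quad(0\le j<b),\qquad\sum_{j\ge b}f_j\Psi_0^{j-b}\be_1=g_{b-1}=0.$$
By \eqref{robust} we conclude that $f_j\in\fkt$ for all $j<b+4$.
\end{proof}

For the last part we use the fact that the truncation $L_{\ge j}$ of a finitely generated graded module $L$ over a standard graded polynomial ring has a linear free resolution for $j\gg0$ (\cite[Section 1]{EG}).

\begin{lem}\label{linear}
Every system can be replaced by one which has a linear factorization, without changing $\Psi$, $\Ker\ol\theta$, or $\Im\ol G$.
\end{lem}

\begin{proof}
The module $\Coker\ol G$ is the dehomogenization of a finitely generated graded module over a polynomial ring in seven variables. Dehomogenization is exact and is unaffected by truncation. Hence there are matrices $\partial_1,\partial_2$ over $R$, with entries of degree at most one, such that $\Coker\ol\partial_1\cong\Coker\ol G$ and $\Ker\ol\partial_1=\Im\ol\partial_2$. Comparing the two presentations, we find matrices $j_0,j_1,r_0,r_1,h$ over $R$ with
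$$\partial_1j_1\equiv j_0G,\qquad Gr_1\equiv r_0\partial_1,\qquad1-r_0j_0\equiv Gh\pmod p.$$
Consider the block matrices
$$J=\begin{pmatrix}j_1\\G\\1\end{pmatrix},\qquad J'=\begin{pmatrix}r_1&h&1-r_1j_1-hG\end{pmatrix},$$
$$G_1'=\begin{pmatrix}\partial_1&0&0\\0&1&0\end{pmatrix},\qquad\theta_1'=\begin{pmatrix}\partial_2&0\\0&0\\0&1\end{pmatrix}.$$
Since $J'J=1$, the triple $(J\theta,GJ',\Psi)$ is a system, and the kernel and the image in question are unchanged. Modulo $p$ we have
$$\Ker G_1'=\Im\theta_1',\qquad G_1'J\theta=0,\qquad GJ'=\begin{pmatrix}r_0\partial_1&Gh&0\end{pmatrix}=\begin{pmatrix}r_0&Gh\end{pmatrix}G_1'.$$
Therefore, over $R$, the matrix $J\theta$ factors through $\theta_1=\begin{pmatrix}\theta_1'&p\cdot1\end{pmatrix}$ and $GJ'$ factors through $G_1=\binom{G_1'}{p\cdot1}$. These have entries of degree at most one, and $G_1\theta_1\equiv0$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{systems}]
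Propositions \ref{basic} and \ref{series} give a full system of size $4q$ and rank $3q$. Lemma \ref{linear} changes neither its rank nor its module $N$.
\end{proof}

\section{Comparison of the reduction numbers and the sectional genera}

We now convert systems into Cohen-Macaulay rings. The size of the system contributes to the reduction number and its rank to the sectional genus. The conversion causes a loss, but the loss does not depend on the system.

\begin{thm}\label{rings}
Let $(\theta,G,\Psi)$ be a full system of size $b$ and rank $\rho$ which has a linear factorization. Then there are positive integers $\lambda_0$ and $\beta$ such that, for each $n\gg0$, there is a local ring $(A,\m)$, finite and free over $P$ with $A/\m=k$, in which $Q=\n A$ is a minimal reduction of $\m$ and
\begin{itemize}
\item[(1)] $\g_s(\m;A)\le(\lambda_0+\rho+30)n+\beta$,
\item[(2)] $\rmr_Q(\m)\ge(\lambda_0+b)n-1$.
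\end{itemize}
\end{thm}

The ring $A$ will have a square-zero ideal which carries $n$ copies of the system. The main difficulty is that the entries of our matrices lie in $\calO$ and not in $P$. We first trade their denominators $p$ for a new denominator $\nu$, a high power of which is an element $-(p^2+X_0\nu)$ of low order.

Fix a linear factorization $\theta=\theta_1\theta_2$, $G=G_2G_1$, where $\theta_1$ is a $b_0\times b_1$ matrix and $G_1$ is a $b_2\times b_0$ matrix. Let $e\ge0$ bound the degrees of the entries of $\theta_2$ and of $\theta_2G_2$. Put
$$m=b+2,\qquad H=2m(e+3)+4,\qquad c=2H,\qquad\lambda_0=cm+1,$$
and note that $H\ge12$. Let
$$C=P[\nu]/(\nu^c+X_0\nu+p^2)\qquad\text{and}\qquad\bK=C[1/p].$$
Then $\nu$ is a unit of $\bK$. Set $\omega=p/\nu$ and define $C$-submodules of $\bK$ by
$$\Lambda_{2i}=\nu^i(C+C\omega),\qquad\Lambda_{2i+1}=\nu^iC\qquad(i\in\mathbb Z).$$

\begin{lem}\label{Lambda}
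\begin{itemize}
\item[(1)] Each $\Lambda_j$ is $P$-free and spans $\bK$ over $P[1/p]$. Moreover $p\Lambda_j\subseteq\Lambda_{j+1}\subseteq\Lambda_j$ and $\nu\Lambda_j=\Lambda_{j+2}$.
\item[(2)] $\calC=\calO\Lambda_0$ is a subring of $\bK$. There is a homomorphism $\pi:\calC\to\ol\calO$ of $\calO$-algebras with $\pi(\nu)=0$ and $\pi(\omega)=-T_0$. For $a\in\calC$ we have $\omega^2a\in p\calC$ if and only if $\pi(a)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The ideal $\nu\Lambda_0=(p,\nu)C$ has the $P$-basis $p,\nu,\ldots,\nu^{c-1}$. So $\Lambda_0$ has the basis $\omega,1,\nu,\ldots,\nu^{c-2}$. The inclusions follow from $p\omega=-(\nu^{c-1}+X_0)\in C$ and $\Lambda_2=(p,\nu)C$.

(2) We have $\omega^2=-\nu^{c-2}-T_0\omega$. Hence $\calC$ is a ring, and $\omega^2$ is part of an $\ol\calO$-basis of $\calC/p\calC$. Modulo $p\calC$ we have $\nu\omega^2\equiv0$ and $\omega^3\equiv-T_0\omega^2$. Thus the congruence $\omega^2a\equiv\pi(a)\omega^2$ defines the required homomorphism.
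\end{proof}

We say that a matrix over $\bK$ has {\em order} $a$ if its entries lie in $\nu^{-a}C$. If a matrix over $R$ has entries of degree at most $a$, then its product with $\omega^a$ has order $a$ and has entries in $\calC$. Define
$$\iota=p^{-1}\omega^2\theta_1,\qquad\gamma=\omega G_1,\qquad\Omega=\omega^e\theta_2G_2,\qquad\Phi=\Omega\gamma\iota.$$
These have orders $2$, $1$, $e$, and $e+3$, respectively. The matrices $\gamma$, $\Omega$, and $\nu\iota=\omega\theta_1$ have entries in $\calC$. So do $\gamma\iota$ and $\Phi$, because $p$ divides $G_1\theta_1$. From $\Phi\theta_2=\omega^{e+3}\theta_2\Psi$ and $\Psi^b=0$ we obtain $\Phi^b\Omega=0$ and $\Phi^{m-1}=0$.

Consider the free $\bK$-modules
$$\bF=\bK^{b_0},\qquad\bD=\bK[w]/(w^m-\nu)\otimes_\bK(\bK^{b_1}\oplus\bK^{b_2}),\qquad\bE=\bF\oplus\bD.$$
Let $W$ act on $\bE$ as $0$ on $\bF$ and as multiplication by $w$ on $\bD$. We regard $\bK^{b_1}$ and $\bK^{b_2}$ as submodules of $\bD$, and define a $\bK$-linear projection $\psi:\bD\to\bK^{b_1}$ by
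$$\psi(w^j(u_1,u_2))=\Phi^j(u_1+\Omega u_2)\qquad(0\le j<m).$$

The standard basis of $\bD$ consists of the products of $1,w,\ldots,w^{m-1}$ with the unit vectors. We modify it by keeping the unit vectors of $\bK^{b_1}$ and replacing every other member $u$ by $u-\psi(u)$. The transition matrix and its inverse have entries in $\calC$ and order $m(e+3)$. Coordinates on $\bD$ will refer to the modified basis. In these coordinates $\psi$ is a coordinate projection, and multiplication by $w^j$ has order $H-4$ for every $j\ge0$.

Define an automorphism $\Sigma$ of $\bE$ by
$$\Sigma(v,u)=(v',\,u+w^{-1}\gamma v'),\qquad\text{where }v'=v-\iota\psi(u).$$
Here $w^{-1}\gamma=w^{m-1}\nu^{-1}\gamma$. The basis vectors involving $w^{m-1}$ were not altered, since $\psi$ kills them. So $\Sigma$ is a product of two elementary block matrices of order $2$, and both $\Sigma$ and $\Sigma^{-1}$ have order $4$. We also note that
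\begin{equation}\label{graph}
(0,u)=\Sigma(\iota\psi(u),u)\qquad(u\in\bD).
\end{equation}

For a $C$-submodule $\Lambda$ of $\bK$, let $F(\Lambda)$, $D(\Lambda)$, and $E(\Lambda)$ be the sets of vectors in $\bF$, $\bD$, and $\bE$ with coordinates in $\Lambda$. A map of order $a$ sends $E(\Lambda_j)$ into $E(\Lambda_{j-2a})$. The module $D(\calC)$ is the same for both bases, and hence is stable under $w$. We set
$$\Xi=\Sigma E(\Lambda_0),\qquad\calF=F(\calC)+\iota\theta_2\,\calC^b,\qquad\calE=\Sigma(\calF\oplus D(\calC)),$$
$$\mu=(0,\,\omega^{e+1}\theta_2\be_1)\in\bE.$$
Finally let $\widetilde N=\ol\calO\otimes_{\ol R}N$, on which we let $W$ act by $(-T_0)^{e+3}\Psi$.

\begin{prop}\label{lattice}
\begin{itemize}
\item[(1)] $\calE$ is an $\calO[W]$-module containing $\mu$, and $\ell_U(U\calE/U\Xi)=\rho$.
\item[(2)] There is an $\calO[W]$-linear map $\varphi:\calE\to\widetilde N$ such that $\varphi(\Xi)=0$ and the annihilator of $\varphi(\mu)$ in $\calO[W]$ is contained in $(\fkM,W^b)$.
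\end{itemize}
\end{prop}

\begin{proof}
We have $\iota\theta_2=p^{-1}\omega^2\theta$. By Lemma \ref{Lambda} (2), a vector $h\in\calC^b$ satisfies $\iota\theta_2h\in F(\calC)$ if and only if $\ol\theta\pi(h)=0$. Hence
$$\calE/\calO\Xi\cong\calF/F(\calC)\cong\ol\calO\otimes_{\ol R}(\ol R^{\,b}/\Ker\ol\theta).$$
This $\ol\calO$-module has rank $\rho$, which gives the length in (1). It maps onto $\widetilde N$, so that we get an $\calO$-linear map $\varphi$ with $\varphi(\Xi)=0$, namely
$$\varphi(\Sigma(v,u))=\pi(h)\quad\text{for }v=v_0+\iota\theta_2h,\ v_0\in F(\calC),\ h\in\calC^b,\ u\in D(\calC).$$

For such $v$ and $u$ we have $W\Sigma(v,u)=(0,u')$, where
$$u'=wu+\gamma v-\gamma\iota\psi(u)\in D(\calC),\qquad\psi(u')=\psi(wu)-\Phi\psi(u)+\Omega\gamma v.$$
The map $u\mapsto\psi(wu)-\Phi\psi(u)$ kills $w^j(u_1,u_2)$ for $j<m-1$ and sends $w^{m-1}(u_1,u_2)$ to $\nu(u_1+\Omega u_2)$. Since $\nu\iota$ has entries in $\calC$, it follows that
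$$\iota\psi(u')\in F(\calC)+\iota\theta_2h',\qquad h'=\omega^{e+1}Gv=\omega^{e+1}Gv_0+\omega^{e+3}\Psi h\in\calC^b.$$
By \eqref{graph}, $W\Sigma(v,u)$ belongs to $\calE$, and its image under $\varphi$ is $\pi(h')$. As $\Im\ol G\subseteq\Gamma$, this image equals $(-T_0)^{e+3}\Psi\pi(h)$. Thus $\calE$ is stable under $W$ and $\varphi$ commutes with $W$.

By \eqref{graph} again, $\mu\in\calE$ and $\varphi(\mu)=(-T_0)^{e+1}\be_1$. Let $\sum_if_iW^i\in\calO[W]$ kill $\varphi(\mu)$, so that
$$\sum_i\ol{f_i}\,(-T_0)^{(e+3)i+e+1}\Psi^i\be_1=0\quad\text{in }\widetilde N.$$
Fix $j<b$. Set $T_i=0$ for $i\ge7$ and take the coefficient of $T_0^{(e+3)j+e+1}$. We obtain a relation $\sum_{i\le j}g_i\Psi^i\be_1=0$ in $N$, in which $g_j\in\ol R$ has the same constant term as $\pm\ol{f_j}$. The system is full, so $f_j\in\fkM$.
\end{proof}

The parameter $n$ enters at this point. Let $j_0=8H+2$ and $n>j_0$. We adjoin an $n$-th root $Z$ of $W$ and put
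$$\bM=\bK[Z]\otimes_{\bK[W]}\bE=\bigoplus_{i=0}^{n-1}Z^i\bE,\qquad\calM=\calO[Z]\otimes_{\calO[W]}\calE=\bigoplus_{i=0}^{n-1}Z^i\calE.$$
Consider the polynomials
$$\Delta=p^2+X_0Z^{mn},\qquad\chi=Z^n(Z^{cmn}+\Delta)$$
in $P[Z]$. The polynomial $\chi$ is monic of degree $L=\lambda_0n$. Observe that $\Delta$ acts as $p^2$ on $Z^i\bF$ and as $-\nu^c$ on $Z^i\bD$, and that $\chi\bM=0$.

Let $M_0,\ldots,M_{n-1}$ be the sequence whose last $2H+9$ terms are
$$\Sigma E(\Lambda_j)\quad(j=1,\ldots,16),\qquad\text{followed by}\qquad F(\Lambda_8)\oplus D(\Lambda_j)\quad(j=8,\ldots,2H),$$
and whose other terms equal $\Xi$. Put $M=\bigoplus_{i=0}^{n-1}Z^iM_i$. This is a free $P$-module with $M[1/p]=\bM$. Since $\Sigma^{\pm1}$ have order $4$,
$$E(\Lambda_{24})\subseteq\Sigma E(\Lambda_{16})\subseteq E(\Lambda_8)\subseteq\Xi\subseteq E(\Lambda_{-8}).$$
Hence, for all $i$,
\begin{equation}\label{between}
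F(\Lambda_{24})\oplus D(\Lambda_{2H})\subseteq M_i\subseteq\Xi\subseteq E(\Lambda_{-8}).
\end{equation}

\begin{lem}\label{action}
For every $j\ge0$ we have the following.
\begin{itemize}
\item[(1)] $M$ is stable under $pZ$, $p^{30}\Delta Z^j$, and $\Delta Z^{n+j}$.
\item[(2)] $\Delta Z^j\mu$ and $p^{4H}Z^j\mu$ belong to $pM$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By construction $pM_i\subseteq M_{i+1}$ for $i<n-1$, and
$$WM_{n-1}=wD(\Lambda_{2H})\subseteq D(\Lambda_8)\subseteq\Xi=M_0.$$
So $pZM\subseteq M$. Because every power of $w$ has order $H-4$, \eqref{between} gives
$$Z^jM\subseteq\bigoplus_iZ^i\big(F(\Lambda_{-8})\oplus D(\Lambda_{-2H})\big),\qquad Z^{n+j}M\subseteq\bigoplus_iZ^iD(\Lambda_{-2H}).$$
Now $p^{32}\Lambda_{-8}\subseteq\Lambda_{24}$ and $\nu^c\Lambda_{-2H}=\Lambda_{2H}$, and we apply the first inclusion of \eqref{between}.

(2) For $i\ge0$ the vector $W^i\mu/p=w^i\nu^{-1}\omega^e\theta_2\be_1$ has order $e+1$ in the standard basis of $\bD$. Its order in the modified basis is $e+1+m(e+3)\le H$. Hence $Z^j\mu/p\in\bigoplus_iZ^iD(\Lambda_{-2H})$. Both $\nu^c$ and $p^{4H}$ carry $\Lambda_{-2H}$ into $\Lambda_{2H}$, so \eqref{between} applies again.
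\end{proof}

We can now define the ring. Since $\chi\bM=0$, the pairs $(f\chi,-f\mu)$ with $f\in P[1/p][Z]$ form an ideal of the idealization $P[1/p][Z]\ltimes\bM$. Let $\bA$ be the quotient ring and $z$ the image of $Z$. Thus
$$\bA=\bigoplus_{j=0}^{L-1}P[1/p]\,z^j\oplus\bM,\qquad\bM^2=0,\qquad\chi(z)=\mu,$$
and $z$ acts on $\bM$ as $Z$. Let $A$ be the $P$-submodule of $\bA$ generated by $pM$ and the elements
$$a_j=\begin{cases}(pz)^j&\text{if }0\le j<j_0,\\p^{30}\Delta(z)z^j&\text{if }j_0\le j<n,\\\Delta(z)z^j&\text{if }n\le j<L.\end{cases}$$
We also put
$$B=\calO[z]+\calM=\bigoplus_{j=0}^{L-1}\calO z^j\oplus\calM,\qquad\Delta_1=\Delta/p=p+T_0Z^{mn}\in\calO[Z].$$

\begin{prop}\label{ring}
$A$ is a subring of $\bA$ with $A[1/p]=\bA$. The elements $a_0=1,a_1,\ldots,a_{L-1}$ and a basis of $pM$ together form a $P$-basis of $A$. With this basis, $A$ and $B$ satisfy the hypotheses of Lemma \ref{chart}.
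\end{prop}

\begin{proof}
Let $\fka=\sum_{j\ge j_0}Pa_j+pM$. For $j\ge n$ write $Z^j=f\chi+g$ in $P[Z]$ with $\deg g<L$. Then $Z^n$ divides $g$, and $\Delta(z)z^j=\Delta(z)g(z)+\Delta f\mu\in\fka$ by Lemma \ref{action} (2). Therefore
$$\fka=\{f(z)\mid f\in(p^{30}Z^{j_0}\Delta,\ Z^n\Delta)P[Z]\}+pM.$$
By Lemma \ref{action} (1) it follows that $\fka^2\subseteq\fka$ and $pz\,\fka\subseteq\fka$.

Modulo $\Delta$ we have $p^{2c+2}\equiv(-X_0Z^{mn})^{c+1}$ and $\chi\equiv Z^{cmn+n}$. Hence
\begin{equation}\label{bezout}
p^{2c+2}=f_1\Delta+f_2\chi\qquad\text{for some }f_1,f_2\in P[Z].
\end{equation}
Since $j_0=4H+2c+2$ and $4H\ge30$, Lemma \ref{action} (2) gives
$$(pz)^{j_0}=p^{4H}z^{j_0}f_1(z)\Delta(z)+p^{4H}Z^{j_0}f_2\mu\in\fka.$$
Thus $A=P[pz]+\fka$ is a ring.

By \eqref{bezout}, $\Delta$ is a unit of $\bA/\bM=P[1/p][Z]/(\chi)$. As $Z^{j_0}$ divides $\chi$, the monomials $Z^j$ $(j_0\le j<L)$ form a basis of the ideal $(Z^{j_0})$ of this ring, and so do the products $\Delta Z^j$. Hence $a_0,\ldots,a_{L-1}$ form a $P[1/p]$-basis of $\bA/\bM$. This proves the assertion on the basis and the equality $A[1/p]=\bA$.

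Finally, $B$ is a ring which is finitely generated as an $\calO$-module, by Proposition \ref{lattice} (1). It contains $M$ by \eqref{between}, and it contains $a_j/p$ for $j\ge1$ because $\Delta_1\in\calO[Z]$.
\end{proof}

It remains to estimate the two invariants.

\begin{proof}[Proof of Theorem \ref{rings}]
By Lemma \ref{chart} (1) and Proposition \ref{ring}, $A$ is local with residue class field $k$, and $Q$ is a minimal reduction of $\m$.

(1) We have $p^{-1}U\m=U\oplus\bigoplus_{j\ge1}Ua_j/p\oplus UM$. Hence the length in Lemma \ref{chart} (2) is $\ell_1+\ell_2$, where $\ell_1=\ell_U(U\calM/UM)$ and $\ell_2$ is the colength in $U[Z]/(\chi)$ of the span of $1$ and the images of the $a_j/p$ $(j\ge1)$. By Proposition \ref{lattice} (1),
$$\ell_1=\rho n+\sum_{i=0}^{n-1}\ell_U(U\Xi/UM_i).$$
The last sum is finite and does not depend on $n$.

To compute $\ell_2$, let $\mathfrak i$ be the ideal $(Z^{j_0})$ of $U[Z]/(\chi)$. Modulo $\mathfrak i$, the span of $1$ and $p^{j-1}Z^j$ $(1\le j<j_0)$ has colength $\binom{j_0-1}{2}$. The images of the $a_j/p$ with $j\ge j_0$ span a submodule of $\Delta_1\mathfrak i$ of colength $30(n-j_0)$. Since $\mathfrak i\cong U[Z]/(Z^{-j_0}\chi)$ and $Z^{-j_0}\chi\equiv Z^{L-j_0}$ modulo $\Delta_1$, we have
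$$\mathfrak i/\Delta_1\mathfrak i\cong U[Z]/(\Delta_1,Z^{L-j_0}).$$
The element $T_0$ is a unit of $U$, so $\Delta_1$ is an Eisenstein polynomial. Hence $U[Z]/(\Delta_1)$ is a discrete valuation ring with uniformizer $Z$ and the same residue class field as $U$, and $\ell_U(\mathfrak i/\Delta_1\mathfrak i)=L-j_0$. Altogether
$$\ell_2=\binom{j_0-1}{2}+30(n-j_0)+L-j_0.$$
As $L=\lambda_0n$ and $j_0$ does not depend on $n$, assertion (1) follows.

(2) Extend $\varphi$ to the $\calO[Z]$-linear map $\varphi:\calM\to\bigoplus_{i=0}^{n-1}Z^i\widetilde N$. Its kernel is an ideal of $B$, and it contains $M$ by \eqref{between}. It also contains $\Delta_1\calM$, because $p$ and $W^m$ kill $\widetilde N$. Therefore
$$\fkc=\Delta_1(z)\calO[z]+\Ker\varphi$$
is an ideal of $B$ containing $M$ and the $a_j/p$ with $j\ge j_0$. Furthermore $a_1/p=z$, and $a_j/p\in p\calO[z]$ for $2\le j<j_0$.

Let $g\in\calO[Z]$ with $g(z)\in\fkc$, say $g(z)-\Delta_1(z)g_1(z)\in\Ker\varphi$ with $g_1\in\calO[Z]$. This element lies in $\bM$ and $\chi$ is monic, so
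$$g=\Delta_1g_1+f\chi\qquad\text{with }f\in\calO[Z]\text{ and }f\mu\in\Ker\varphi.$$
Write $f=\sum_{i=0}^{n-1}Z^if_i(Z^n)$. Then each $f_i(W)$ kills $\varphi(\mu)\in\widetilde N$, so that $f\in(\fkM,Z^{bn})$ by Proposition \ref{lattice} (2). Modulo $\fkM$ we have $\Delta_1\equiv0$ and $\chi\equiv Z^L$. Hence $g\in(\fkM,Z^{L+bn})$, and Lemma \ref{chart} (3) gives $\rmr_Q(\m)\ge L+bn-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{rings} to the system of Theorem \ref{systems} with $q=31$. The resulting rings are complete and Cohen-Macaulay of dimension $d$ and characteristic zero, since they are finite and free over $P$. Here $b=124$ and $\rho+30=123$, so we may take $\lambda=\lambda_0+123$. In particular
$$\rmr_Q(\m)-\g_s(\m;A)\ge n-\beta-1,$$
and Conjecture \ref{conj} fails for all large $n$.
\end{proof}

\end{document}
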